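# Superharmonic priors in Bayesian prediction under $\alpha$-divergence: the sharp exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the multivariate normal model, every superharmonic prior gives a minimax Bayesian predictive density under the Kullback–Leibler divergence and under its reverse. We show that this fails for every intermediate $\alpha$-divergence, every variance ratio and every dimension $d\ge3$. It becomes true when a power $\pi^q$ of the prior is superharmonic, with an explicit $q>1$ that does not depend on $d$. We find the smallest such $q$ for all $\alpha\le0$, and for $\alpha>0$ when the variance ratio exceeds an explicit value. Under Hellinger loss with equal variances it is $3/2$. For the remaining parameters we determine it within a factor $7/2$ and find its limit as the variance ratio tends to zero.

## 1. Introduction

Suppose that $X\sim N_d(\mu,v_xI)$ is observed and that the density of an independent $Y\sim N_d(\mu,v_yI)$ is to be predicted. The mean is unknown, the variances are known, and $d\ge3$. Write $\phi(\cdot,t)$ for the density of $N_d(0,tI)$. For $\alpha\in(-1,1)$ put
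$$
\beta=\frac{1-\alpha}{2},\qquad r=\frac{v_x}{v_y}.
$$
The $\alpha$-divergence risk of a predictive density $\hat p(y\mid x)$ is
$$
R_\alpha(\mu,\hat p)=\frac1{\beta(1-\beta)}\,E\left[1-\int \hat p^{\,1-\beta}(y\mid X)\,\phi^\beta(y-\mu,v_y)\,dy\right].\tag{1.1}
$$
The value $\alpha=0$ gives Hellinger loss. The limits $\alpha=-1$ and $\alpha=1$ give the Kullback–Leibler loss and its reverse.

Let $\hat p_\pi$ be the Bayesian predictive density for a possibly improper prior density $\pi$, and let $\hat p_U$ be the one for $\pi\equiv1$. The density $\hat p_U$ is best invariant and minimax, with constant risk (Maruyama and Ohnishi, 2016, Appendix A).

There is a general theory of improvement on $\hat p_U$ at the two endpoints. At $\alpha=1$ the problem is that of estimating $\mu$ under quadratic loss, and Stein (1981) proved that every superharmonic prior gives a minimax rule. At $\alpha=-1$, Komaki (2001) treated the harmonic prior $\|\mu\|^{2-d}$, and George, Liang and Xu (2006) then covered all superharmonic priors. In both cases it suffices that the square roots of certain marginal densities be superharmonic.

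Less is known in between. Ghosh, Mergel and Datta (2008) improved on $\hat p_U$ with normal densities centered at shrinkage estimators, and L'Moudden and Marchand (2018) studied variance expansion of plug-in densities. The closest work is that of Maruyama and Ohnishi (2016), published as Maruyama, Matsuda and Ohnishi (2019). They proved domination for the harmonic prior under an upper bound on $r$. They also asked for a link between superharmonicity and improvement for general priors, recalling the view of Brown (1979) that such properties should be insensitive to the loss.

This paper gives such a link. It involves an exponent that depends on the loss. Let $q^*=q^*(\alpha,r)$ be the infimum of the numbers $q\ge1$ with the following property:

> In every dimension $d\ge3$, $\hat p_\pi$ is minimax whenever $\pi^q$ is superharmonic.

The condition on $\pi$ becomes stronger as $q$ grows. The endpoint theorems say that $q^*=1$ for $\alpha=\pm1$. Define
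$$
q_0=\frac{1+\beta r}{1+\beta^2r},\qquad q_1=\frac{1+\beta}{2\beta},\qquad q_2=\frac32q_0+2\sqrt{q_0(q_0-1)}.\tag{1.2}
$$
All three exceed one. Our results are as follows.

**Superharmonicity is not sufficient.** For every $\alpha\in(-1,1)$, $r>0$ and $d\ge3$, some bounded superharmonic prior gives a predictive density that is not minimax.

**The sharp exponent.** If $\pi^q$ is superharmonic and nonconstant with $q=\max(q_0,q_1)$, then $\hat p_\pi$ dominates $\hat p_U$, whatever the dimension and the variances. Moreover,
$$
q^*=\max(q_0,q_1)\quad\text{whenever}\quad r\ge\frac{\min(\alpha,\beta)}{\beta^3}.
$$
For $\alpha\le0$ this covers every $r$. Roots of mixtures of the uniform and harmonic priors already show that the exponent cannot be lowered.

**All parameters.** We always have $q_0\le q^*\le q_2<\frac72q_0$. Also $q^*-\min(q_1,3/2)\to0$ as $(1-\alpha)r\to0$. The bound $q_2$ yields priors that are minimax for all $\alpha\in[-1,1]$ simultaneously.

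Section 2 derives a lower bound on the risk difference for an arbitrary prior from Gaussian hypercontractivity. Section 3 gives the domination theorems. Section 4 gives the counterexamples, the value of $q^*$ and its asymptotics. The longer proofs are in Appendices A–C.

## 2. Bayesian predictive density and the risk difference

Let $P_tf=f*\phi(\cdot,t)$, with $P_0f=f$. Put
$$
\nu=\frac1\beta,\qquad\gamma=\frac1{1+\beta r},\qquad v=\gamma v_x,\qquad s=\beta^2rv.
$$
In this notation
$$
q_0=\frac{v+\nu s}{v+s},\qquad q_1=\frac{\nu+1}{2}.
$$
For a prior $\pi$ define
$$
m=P_v\pi,\qquad N=(P_sm^\nu)^{1/\nu}.
$$

By Corcuera and Giummolè (1999), $\hat p_\pi(y\mid x)$ is proportional to the $\nu$-th power of $\int\phi(x-\mu,v_x)\phi^\beta(y-\mu,v_y)\pi(\mu)\,d\mu$. With $w=\gamma x+(1-\gamma)y$, completing the square gives
$$
\phi(x-\mu,v_x)\,\phi^\beta(y-\mu,v_y)=\gamma^{(1-\beta)d/2}\,\phi(w-\mu,v)\,\phi^\beta(y-x,v_y/\gamma).
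$$
Hence
$$
\hat p_\pi(y\mid x)=\frac{m^\nu(w)}{N^\nu(x)}\,\phi(y-x,v_y/\gamma).\tag{2.1}
$$
Changing variables from $(x,y)$ to $(w,x)$ in (1.1) gives
$$
R_\alpha(\mu,\hat p_U)-R_\alpha(\mu,\hat p_\pi)=\frac{\gamma^{(1-\beta)d/2}}{\beta(1-\beta)}\{G_\pi(\mu)-1\},\qquad
G_\pi(\mu)=E\left[\left\{\frac{m(W)}{N(X)}\right\}^{\nu-1}\right].\tag{2.2}
$$
From here on, $(W,X)$ denotes the auxiliary pair
$$
W\sim N_d(\mu,vI),\qquad X\mid W\sim N_d(W,sI).
$$
Formulas (2.1) and (2.2) are from Maruyama and Ohnishi (2016, Section 2), whose $\xi^2$ is our $s$. They show that $\hat p_\pi$ is minimax if and only if $G_\pi\ge1$ everywhere.

The difficulty in (2.2) is the power $\nu$ between the two convolutions that define $N$. The following inequality moves a smaller power inside both.

**Lemma 2.1** (Nelson, 1973). *Let $s,u>0$, $\nu\ge1$ and $q\ge1+(\nu-1)s/(s+u)$. For every measurable $f\ge0$,*
$$
\{P_s(P_uf)^\nu\}^{1/\nu}\le(P_{s+u}f^q)^{1/q}.
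$$

This is Nelson's inequality $\|E[f(B)\mid A]\|_\nu\le\|f(B)\|_q$ for $A\sim N_d(x,sI)$ and $B\mid A\sim N_d(A,uI)$, whose squared correlation is $s/(s+u)$.

**Theorem 2.1.** *Let $q\ge\max(q_0,q_1)$. Let $\pi$ be any prior density, put $\tilde\pi=(P_{2s}\pi^q)^{1/q}$, and assume that $P_v\tilde\pi$ is finite. Then $\hat p_\pi$ is well defined, and for every $\mu$,*
$$
R_\alpha(\mu,\hat p_U)-R_\alpha(\mu,\hat p_\pi)\ \ge\ \frac{\gamma^{(1-\beta)d/2}}{\beta(1-\beta)}\,E\left[\left\{\frac{P_v\pi(W)}{P_v\tilde\pi(W)}\right\}^{\nu-1}-1\right].\tag{2.3}
$$

*Proof.* Let $u=\min(s,v)$. Then $1+(\nu-1)s/(s+u)=\max(q_0,q_1)$. Apply Lemma 2.1 to $f=P_{v-u}\pi$, and then Minkowski's integral inequality:
$$
N\le\{P_{s+u}(P_{v-u}\pi)^q\}^{1/q}\le P_{v-u}\{(P_{s+u}\pi^q)^{1/q}\}.
$$
Since $P_sP_{v-u}=P_vP_{s-u}$ and $z\mapsto z^{1/q}$ is concave,
$$
P_sN\le P_vP_{s-u}\{(P_{s+u}\pi^q)^{1/q}\}\le P_v\tilde\pi.
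$$
In particular $N$ is finite almost everywhere. The function $z\mapsto z^{1-\nu}$ is convex and decreasing, so
$$
E[N^{1-\nu}(X)\mid W]\ge\{P_sN(W)\}^{1-\nu}\ge\{P_v\tilde\pi(W)\}^{1-\nu}.
$$
Substitution in (2.2) proves (2.3). ∎

## 3. Improvement under roots of superharmonic functions

Superharmonic functions are taken to be lower semicontinuous and not identically infinite. They may have poles.

We use three standard facts about a nonconstant superharmonic $h\ge0$.

- We have $P_th\le h$, because $P_th(x)$ is an average of spherical means about $x$.
- The inequality is strict wherever $h$ is finite. Equality would force the Riesz measure of $h$ to vanish, and a nonnegative harmonic function on $\mathbb R^d$ is constant.
- The function $P_th$ is finite everywhere. It is finite almost everywhere, and the set on which a Laplace transform is finite is convex.

**Theorem 3.1.** *Let $d\ge3$, $\alpha\in(-1,1)$ and $r>0$. Suppose that $\pi^q$ is superharmonic and nonconstant for some $q\ge\max(q_0,q_1)$. Then*
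$$
R_\alpha(\mu,\hat p_\pi)<R_\alpha(\mu,\hat p_U)\quad\text{for every }\mu\in\mathbb R^d.
$$

*Proof.* The function $\pi$ is also superharmonic, so $P_v\pi$ is finite. The facts above, applied to $h=\pi^q$, give $\tilde\pi<\pi$ almost everywhere. Thus $P_v\tilde\pi<P_v\pi$, and Theorem 2.1 applies. ∎

The exponent $q_1$ diverges as $\alpha\to1$. The next theorem gives an exponent that stays bounded.

**Theorem 3.2.** *The conclusion of Theorem 3.1 also holds if $\pi^q$ is superharmonic and nonconstant for some $q\ge q_2$.*

*Proof.* See Appendix A. ∎

**Remark 3.1.** Let $q=\min\{\max(q_0,q_1),q_2\}$. Every nonconstant superharmonic prior $h$ from the theory for $\alpha=\pm1$ now gives a dominating prior $h^{1/q}$. Examples are:

- $\|\mu\|^{-b}$ with $0<b\le(d-2)/q$;
- $(w_0+\sum_iw_i\|\mu-\theta_i\|^{2-d})^{1/q}$, with finitely many targets $\theta_i$ and positive weights, which corresponds to the multiple shrinkage of George (1986);
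- $\det(M^\top M)^{-(n-k-1)/(2q)}$ for an $n\times k$ mean matrix with $n\ge k+2$, which corresponds to the singular value shrinkage of Matsuda and Komaki (2015).

## 4. Sharpness of the exponent

We first show that $q=1$ does not suffice in any dimension.

**Theorem 4.1.** *For every $d\ge3$, $\alpha\in(-1,1)$ and $v_x,v_y>0$, there is a bounded, continuous, positive superharmonic prior $\pi$ such that $\hat p_\pi$ is not minimax. It can be chosen proportional to $\|\mu\|^{2-d}$ outside a ball.*

*Proof.* See Appendix B. ∎

For this prior, $(P_t\pi)^{1/2}$ is superharmonic for every $t>0$. So the criteria of Stein and of George, Liang and Xu do not carry over to any $\alpha\in(-1,1)$, even when they are imposed at all variances.

In high dimensions a much larger range of exponents can be excluded.

**Theorem 4.2.** *Let $\alpha\in(-1,1)$ and $v_x,v_y>0$, and suppose that*
$$
1\le q<\max\left\{q_0,\ \min\left(q_1,\,1+\frac{q_0}{2}\right)\right\}.
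$$
*For all sufficiently large $d$ there is an $a>0$ such that $\hat p_\pi$ is not minimax for*
$$
\pi(\mu)=(1+a\|\mu\|^{2-d})^{1/q}.
$$

*Proof.* See Appendix C. ∎

**Remark 4.1.** Take $\alpha=0$ and $r\le1$. The uniform and harmonic priors both give minimax densities in every dimension $d\ge3$ (Maruyama and Ohnishi, 2016). By Theorem 4.2 with $q=1$, some mixture of the two does not when $d$ is large.

The main result follows by combining the sufficient and necessary conditions.

**Theorem 4.3.** *For all $\alpha\in(-1,1)$ and $r>0$,*
$$
\max\left\{q_0,\min\left(q_1,1+\frac{q_0}2\right)\right\}\ \le\ q^*\ \le\ \min\{\max(q_0,q_1),\,q_2\}.\tag{4.1}
$$
*In particular $q_0\le q^*<\frac72q_0$. If $r\ge\min(\alpha,\beta)/\beta^3$, and so for every $r$ when $\alpha\le0$, the infimum defining $q^*$ is attained and*
$$
q^*=\begin{cases}\dfrac{3-\alpha}{2(1-\alpha)}, & r\le\dfrac4{(1-\alpha)^2},\\[3mm] 1+\dfrac{(1-\alpha^2)\,r}{4+(1-\alpha)^2r}, & r\ge\dfrac4{(1-\alpha)^2}.\end{cases}\tag{4.2}
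$$

*Proof.* The bounds (4.1) are Theorems 3.1, 3.2 and 4.2. The right side of (4.2) is $\max(q_0,q_1)$. The lower bound in (4.1) equals this number if $q_1\le q_0$ or $q_1\le1+q_0/2$. The first condition is equivalent to $r\ge\beta^{-2}$. The second is equivalent to $r\ge(1-2\beta)/\beta^3=\alpha/\beta^3$. ∎

For example, under Hellinger loss $q^*=3/2$ when $r\le4$, and $q^*=(4+2r)/(4+r)$ when $r\ge4$.

### 4.1. Asymptotics and simultaneous minimaxity

By (4.2), $q^*\to1$ as $\alpha\to-1$, which agrees with the theorem of George, Liang and Xu. For fixed $\alpha$, $q^*\to2/(1-\alpha)$ as $r\to\infty$.

Since $q_0-1\le\beta r$, (4.1) also gives
$$
0\le q^*-\min\left(q_1,\frac32\right)\le q_2-\frac32=O(\sqrt{\beta r})\qquad\text{as }\beta r\to0.
$$
Thus $q^*\to3/2$ as $r\to0$ for each $\alpha\ge0$. The same limit holds as $\alpha\to1$ with $r$ fixed, although $q^*=1$ at $\alpha=1$. The exponent is therefore discontinuous at the endpoint corresponding to quadratic loss.

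**Corollary 4.1.** *Fix $r>0$ and let $\bar q=(1+\sqrt{1+r})/2$. If $\pi^q$ is superharmonic for some $q\ge\frac32\bar q+\sqrt r$, then for every $\alpha\in[-1,1]$ the Bayesian predictive density for $\pi$ is minimax. No exponent below $\max(\bar q,1+\bar q/2)$ has this property in all dimensions.*

*Proof.* As a function of $\beta$, $q_0$ has maximum $\bar q$, attained at $\beta=1/(2\bar q)$. Since $\bar q(\bar q-1)=r/4$, we have $q_2\le\frac32\bar q+\sqrt r$ for all $\beta$. Theorem 3.2 covers $|\alpha|<1$. The endpoint theorems cover $\alpha=\pm1$, because $\pi$ is superharmonic.

At $\beta=1/(2\bar q)$ we have $q_1=\bar q+1/2\ge1+\bar q/2$, so (4.1) gives the last claim. ∎

The exact value of $q^*$ remains open when $\alpha>0$ and $r<\min(\alpha,\beta)/\beta^3$. In that range we have only (4.1). The best exponent in a fixed dimension is also open. Our sufficient conditions do not cover the harmonic prior itself, since no power of it greater than one is superharmonic.

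## Appendix A. Proof of Theorem 3.2

If $\nu\le2$ or $s\ge v$, then $q_2\ge\max(q_0,q_1)$ and Theorem 3.1 applies. We therefore assume $\nu>2$ and $s<v$. By translation and scaling, take $\mu=0$ and $v+s=1$. Then $s<1/2$ and $q_0=v+\nu s$.

We interpolate between the numerator and denominator of (2.2). The method of differentiating iterated Gaussian norms along a path is in the spirit of Gross (1975) and Guerra (2003). The derivative is controlled by the next lemma, in which $t,s,v,\nu$ are free parameters. Call a prior *regular* if it is smooth, is bounded away from zero and infinity, and has bounded derivatives.

**Lemma A.1.** *Let $\pi$ be regular, $t,s,v>0$ and $\nu\ge1$. Put*
$$
T=v+s,\qquad k=\frac{v+\nu s}{T},\qquad m=P_v\pi,\qquad n=\frac1\nu\log P_sm^\nu.
$$
*Let $(X,U,\Theta)$ be the Markov chain with joint density*
$$
\phi(x,t)\cdot\phi(u-x,s)\frac{m^\nu(u)}{e^{\nu n(x)}}\cdot\phi(\theta-u,v)\frac{\pi(\theta)}{m(u)},\tag{A.1}
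$$
*and let $J=E\|\nabla\log\pi(\Theta)\|^2$. Then*
$$
E\|\nabla n(X)\|^2\le J,\qquad E\left[\frac{\partial n}{\partial\nu}(X)\right]\le\frac{sJ}{2},\tag{A.2}
$$
$$
E\Delta n(X)\le E\Delta\log\pi(\Theta)+\left\{k+\frac{t+T}{\sqrt{tT}}\sqrt{k(k-1)}\right\}J.\tag{A.3}
$$

The lemma is proved in Section A.1.

**Regular priors.** Suppose first that $\pi$ is regular. For $z\in[v,1]$ define
$$
t_z=1-(1-z)(1+v),\qquad s_z=zs,\qquad \nu_z=\frac{q_0-v/z}{s}.
$$
The triple $(t_z,s_z,\nu_z)$ increases from $(v^2,vs,\nu-1)$ to $(1,s,\nu)$. Put
$$
n_z=\frac1{\nu_z}\log P_{s_z}m^{\nu_z},\qquad \Psi(z)=En_z(X_z),\qquad X_z\sim N_d(0,t_zI).
$$
In (2.2) we have $X\sim N_d(0,I)$ and $W\mid X\sim N_d(vX,vsI)$. Conditioning on $X$ and applying Jensen's inequality gives
$$
\log G_\pi(0)=\log E\exp[(\nu-1)\{n_v(vX)-n_1(X)\}]\ge(\nu-1)\{\Psi(v)-\Psi(1)\}.\tag{A.4}
$$

Apply Lemma A.1 with $(t_z,s_z,v,\nu_z)$, and write $T_z,k_z,J_z$ for the corresponding quantities. The heat equation gives $\partial n/\partial s=(\Delta n+\nu\|\nabla n\|^2)/2$. Since $t_z'+s_z'=2$ and $(\nu_zs_z)'=q_0$, (A.2) yields
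$$
\Psi'(z)\le E\Delta n_z(X_z)+\frac{q_0}{2}J_z.\tag{A.5}
$$
Superharmonicity of $\pi^q$ means that $\Delta\log\pi\le-q\|\nabla\log\pi\|^2$. So the first term on the right of (A.3) is at most $-qJ_z$.

To bound the coefficient in (A.3), let $y_z=z/T_z$. Then $y_z<1$ for $z<1$, and
$$
k_z=y_zq_0,\qquad t_z+T_z=2z,\qquad t_z-z^2=(1-z)(z-v)\ge0,\qquad T_z\ge\frac{1+z}{2}\ge\sqrt z.
$$
Hence $t_zT_z^3\ge z^4$. Using also $k_z-1\le y_z(q_0-1)$, we get
$$
\frac{t_z+T_z}{\sqrt{t_zT_z}}\sqrt{k_z(k_z-1)}\le\frac{2z^2}{\sqrt{t_zT_z^3}}\sqrt{q_0(q_0-1)}\le2\sqrt{q_0(q_0-1)}.
$$
As $q\ge q_2$, (A.3) and (A.5) now give $\Psi'(z)\le-(1-y_z)q_0J_z$. With (A.2) and (A.4), this shows that
$$
\log G_\pi(0)\ge(\nu-1)\int_v^1(1-y_z)\,E\|\nabla n_z(X_z)\|^2\,dz.\tag{A.6}
$$

**General priors.** Let $h=\pi^q$ and
$$
\pi_j=\{P_{1/j}\min(h,j)+1/j\}^{1/q}.
$$
Each $\pi_j$ is regular, $\pi_j^q$ is superharmonic, and $\pi_j\le\pi+1$. Lower semicontinuity of $h$, together with $P_th\le h$, gives $\pi_j\to\pi$ pointwise.

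Since $k_z\le q$, Lemma 2.1 shows that $P_{s_z}(m+1)^{\nu_z}$ is finite everywhere. By dominated convergence, the functions $m$, $n_z$ and $\nabla n_z$ formed from $\pi_j$ converge pointwise to those formed from $\pi$.

By (2.1) and Scheffé's lemma, $\hat p_{\pi_j}(\cdot\mid x)\to\hat p_\pi(\cdot\mid x)$ in $L^1$ for every $x$. The loss is bounded, and it is continuous in $L^1$ by Hölder's inequality. Thus $G_{\pi_j}(0)\to G_\pi(0)$, and Fatou's lemma extends (A.6) to $\pi$.

Finally, Gaussian convolution is injective, so every $n_z$ is nonconstant. The right side of (A.6) is therefore positive. ∎

### A.1. Proof of Lemma A.1

Write $D$ for relative entropy and $\|\cdot\|_2$ for the $L^2$ norm of a random vector. Let $F=\nabla\log\pi(\Theta)$, so that $J=\|F\|_2^2$. The density (A.1) lies between two constant multiples of a Gaussian density, which justifies the differentiations under it.

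**Step 1: entropy bounds.** Differentiating the convolutions gives
$$
\nabla\log m(U)=E[F\mid U],\qquad\nabla n(X)=E[F\mid X].
$$
Both therefore have squared $L^2$ norm at most $J$. Let
$$
K_1=\nu E[\log m(U)-n(X)],\qquad K_2=E[\log\pi(\Theta)-\log m(U)].
$$
These are the mean relative entropies of the two transitions in (A.1) with respect to their Gaussian factors.

The logarithmic Sobolev inequality of Gross (1975) states that a law with density $f$ relative to $N_d(x,sI)$ has relative entropy at most $(s/2)E\|\nabla\log f\|^2$, the expectation being under that law. It gives $K_1\le s\nu^2J/2$ and $K_2\le vJ/2$. Direct differentiation shows that $E[\partial n(X)/\partial\nu]=K_1/\nu^2$, which proves (A.2). We also have
$$
K:=\frac{K_1}{\nu}+K_2=E\log\pi(\Theta)-En(X)\le\frac{kTJ}{2}.\tag{A.7}
$$

Let $Q$ be the law of $(X,\Theta)$, and let $Q_0$ have density $\phi(x,t)\phi(\theta-x,T)$. We claim that
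$$
D(Q\|Q_0)\le kK.\tag{A.8}
$$
This is the entropy form of Lemma 2.1; see Carlen and Cordero-Erausquin (2009) for such dualities. To prove it, put $f_x(\theta)=\{(dQ/dQ_0)(x,\theta)\}^{1/k}$. Apply the Gibbs inequality $E_\rho g-D(\rho\|\rho_0)\le\log E_{\rho_0}e^g$ to each transition in turn, and then use Lemma 2.1:
$$
\frac{D(Q\|Q_0)}{k}-K\le\frac1\nu E\log\{P_s(P_vf_X)^\nu\}(X)\le\frac1kE\log(P_Tf_X^k)(X)=0.
$$

**Step 2: comparison with the Schrödinger coupling.** Let $Q_*$ minimize $D(\cdot\|Q_0)$ among the laws with the same two marginals as $Q$. Write $E_*$ for expectation under $Q_*$.

We use the following result, which goes back to Csiszár (1975); see Nutz and Wiesel (2021, Section 1) for this form and further references. For marginals $\lambda_1,\lambda_2$ and a continuous cost $c\ge0$ that is integrable under $\lambda_1\otimes\lambda_2$, the functional $\int c\,d\rho+D(\rho\|\lambda_1\otimes\lambda_2)$ has a unique minimizer among couplings $\rho$. Its density relative to $\lambda_1\otimes\lambda_2$ is $e^{f(x)+g(\theta)-c(x,\theta)}$, with $f\in L^1(\lambda_1)$ and $g\in L^1(\lambda_2)$.

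Take $c=\|x-\theta\|^2/(2T)$. The density $\lambda$ of $\Theta$ is comparable to a Gaussian density, so $\log\lambda(\Theta)$ is integrable. It follows that
$$
\frac{dQ_*}{dQ_0}(x,\theta)=b(\theta)e^{-\ell(x)},\qquad\ell=\log P_Tb,\tag{A.9}
$$
where $\log b(\Theta)$ and $\ell(X)$ are integrable. Since the marginals of $Q$ and $Q_*$ agree,
$$
D(Q\|Q_0)=D(Q\|Q_*)+D(Q_*\|Q_0).
$$
By Jensen's and Gibbs' inequalities,
$$
En(X)\ge E\log P_T\pi(X)\ge E\log\pi(\Theta)-D(Q_*\|Q_0).
$$
Thus $D(Q_*\|Q_0)\ge K$. Together with (A.7) and (A.8), this gives
$$
D(Q\|Q_*)\le(k-1)K\le\frac{k(k-1)TJ}{2}.\tag{A.10}
$$

**Step 3: conditional means.** The function $\ell(x)+\|x\|^2/(2T)$ is the logarithm of a Laplace transform. Being finite almost everywhere, it is finite everywhere, smooth and convex. Under $Q_*$, the conditional density of $X$ given $\Theta$ therefore has the form $\exp\{-\|x\|^2/(2t)-V(x)\}$ with $V$ convex.

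By the inequality of Brascamp and Lieb (1976), any density of this form has covariance at most $tI$. (Chewi and Pooladian, 2023, use that inequality for Schrödinger couplings in a similar way.) Exponential tilts have the same form, so the centered cumulant generating function at $\zeta$ is at most $t\|\zeta\|^2/2$. By the Gibbs inequality, a law with relative entropy $D$ from this density has its mean within $\sqrt{2tD}$ of the mean of this density.

Put $\varepsilon=E[X\mid\Theta]-E_*[X\mid\Theta]$. The chain rule for relative entropy and (A.10) give
$$
\|\varepsilon\|_2^2\le2tD(Q\|Q_*)\le tT\,k(k-1)J.\tag{A.11}
$$

**Step 4: integration by parts.** Let $S=\nabla\log\lambda(\Theta)$. Integration by parts gives $E\Delta n(X)=E[X^\top F]/t$ and $E\Delta\log\pi(\Theta)=-E[S^\top F]$. Hence
$$
E\Delta n(X)-E\Delta\log\pi(\Theta)=E[\Omega^\top F],\qquad\Omega=S+\frac{E[X\mid\Theta]}{t}.\tag{A.12}
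$$

Differentiating (A.1) in $\theta$, and integrating it by parts in $u$, we obtain respectively
$$
S=F-\frac{E[\Theta-U\mid\Theta]}{v},\qquad
E\left[(\nu-1)\nabla\log m(U)-\frac{U-X}{s}+\frac{\Theta-U}{v}\,\middle|\,\Theta\right]=0.
$$
These combine to give
$$
S+\frac{E[\Theta-X\mid\Theta]}{T}=F+(k-1)E[\nabla\log m(U)\mid\Theta].\tag{A.13}
$$
The right side has $L^2$ norm at most $k\sqrt J$.

By (A.9),
$$
\lambda(\theta)=b(\theta)\int\phi(x,t)\phi(\theta-x,T)e^{-\ell(x)}\,dx
$$
almost everywhere. By the convexity in Step 3, the integral is finite and smooth in $\theta$. We may thus take $b$ smooth. Then
$$
F_*:=\nabla\log b(\Theta)=S+\frac{E_*[\Theta-X\mid\Theta]}{T}.
$$
This differs from (A.13) by $\varepsilon/T$, so
$$
\|F_*\|_2\le k\sqrt J+\frac{\|\varepsilon\|_2}{T}<\infty.\tag{A.14}
$$

This integrability permits integration by parts under $Q_*$, first in $\theta$ and then in $x$:
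$$
\nabla\ell(X)=E_*[F_*\mid X],\qquad
E_*\left[-\frac Xt+\frac{\Theta-X}{T}-\nabla\ell(X)\,\middle|\,\Theta\right]=0.
$$
Define $\mathcal A g=E_*[\,E_*[g\mid X]\mid\Theta]$ for square integrable functions $g$ of $\Theta$. The last two identities show that
$$
\Omega=\frac{\varepsilon}{t}+(I-\mathcal A)F_*.
$$
The operator $\mathcal A$ is a contraction composed with its adjoint. Hence $0\le\mathcal A\le I$, and $I-\mathcal A$ has norm at most one. By (A.11) and (A.14),
$$
\|\Omega\|_2\le k\sqrt J+\left(\frac1t+\frac1T\right)\|\varepsilon\|_2\le\left\{k+\frac{t+T}{\sqrt{tT}}\sqrt{k(k-1)}\right\}\sqrt J.
$$
The Cauchy–Schwarz inequality in (A.12) proves (A.3). ∎

## Appendix B. Proof of Theorem 4.1

Let $g(\theta)=\operatorname{Re}(\theta_1+i\theta_2)^k$, a harmonic polynomial whose degree will be chosen below. For $L\ge1$ put $\epsilon=(4L)^{-k}/2$, and define
$$
\pi(\theta)=\begin{cases}\min\left\{1+\epsilon g(\theta),\ \frac32(L/\|\theta\|)^{d-2}\right\},&\|\theta\|<4L,\\[1mm] \frac32(L/\|\theta\|)^{d-2},&\|\theta\|>3L.\end{cases}
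$$
We have $|\epsilon g|\le1/2$ on the ball of radius $4L$, so the two definitions agree on the overlap. Each is superharmonic on its domain. Hence $\pi$ is a bounded, continuous, positive superharmonic function. It equals $1+\epsilon g$ on $\|\theta\|\le L$, and $\pi(\theta)\ge\min(1/2,\|\theta\|^{2-d})$ everywhere.

Fix $k$, take $\mu=0$, and let $L\to\infty$. For any fixed Gaussian vector $\zeta$,
$$
\pi(\zeta)=1+\epsilon g(\zeta)+O(\epsilon^3)
$$
in every $L^j$ with $j<\infty$, because Gaussian tails decay faster than any power of $L$. All positive and negative moments of $\pi(\zeta)$ stay bounded. By Jensen's inequality, the same is true of the moments of $m(\zeta)$ and $N(\zeta)$. Taylor's formula and Hölder's inequality therefore allow us to expand powers, products and conditional expectations, with remainders $O(\epsilon^3)$ in every $L^j$.

Since $P_tg=g$, we obtain
$$
m(W)=1+\epsilon g(W)+O(\epsilon^3),
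$$
$$
N(X)=1+\epsilon g(X)+\frac{\nu-1}{2}\epsilon^2\{P_sg^2(X)-g^2(X)\}+O(\epsilon^3).
$$
By homogeneity, $P_tg^2(0)=C_kt^k$ with $C_k>0$. With $T=v+s$,
$$
Eg^2(W)=E[g(W)g(X)]=C_kv^k,\qquad Eg^2(X)=C_kT^k,\qquad EP_sg^2(X)=C_k(T+s)^k.
$$
Substituting in (2.2), the terms of order $\epsilon$ have mean zero, and
$$
G_\pi(0)=1+\frac{(\nu-1)C_k}{2}\Big[\nu(T^k-v^k)-(\nu-1)\{(T+s)^k-T^k\}\Big]\epsilon^2+O(\epsilon^3).
$$
Since $\nu>1$ and $s>0$, the bracket is negative for large $k$. Fix such a $k$, and then take $L$ large. This gives $G_\pi(0)<1$. ∎

## Appendix C. Proof of Theorem 4.2

Rescale so that $v+s=1$. Then $q_0=v+\nu s$, and we put $\kappa=q_0-1=(\nu-1)s$.

**Step 1: constants.** If $q<q_0$, set $c=q$. Otherwise $q<\min(q_1,1+q_0/2)$, and we set $c=1$. In both cases $1\le c\le q$ and
$$
c+2(q-c)s<q_0.\tag{C.1}
$$
For $c=1$ this inequality is just $q<q_1$. Put
$$
\delta=c+\frac{q_0}{2}-q,\qquad k=\min\{c,(\nu-1)v\}.
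$$
We claim that
$$
(c-k)^2<2\kappa\delta\qquad\text{if }\nu-1>c.\tag{C.2}
$$
Indeed, $c-k=\max\{0,\kappa-(\nu-1-c)\}<\kappa$, so it suffices to show that $c-k<2\delta$. In the first case $2\delta=q_0>c$. In the second case
$$
2\delta=2+q_0-2q>\max(0,\,q_0+1-\nu)=c-k.
$$

**Step 2: the limit $d\to\infty$.** Fix $M>0$, and let
$$
b=qM,\qquad\eta=e^{-q\delta M^2},\qquad H(x,t)=\eta\,e^{bx-b^2t/2}.
$$
From independent standard normal scalars $Z_0,\dots,Z_3$, form
$$
W=\sqrt vZ_0,\quad X=W+\sqrt sZ_1,\quad W'=X+\sqrt sZ_2,\quad\Theta=W+\sqrt vZ_3,\quad\Theta'=W'+\sqrt vZ_3.
$$
The variances of $\Theta$ and $\Theta'$ are $2v$ and $2$. Define
$$
A=E[\{1+H(\Theta,2v)\}^{1/q}\mid W],\quad A'=E[\{1+H(\Theta',2)\}^{1/q}\mid W'],\quad B=\{E[A'^{\,\nu}\mid X]\}^{1/\nu}.
$$
In dimension $d$, take $L=d/b$, $a=\eta L^{d-2}$ and $\mu_d=(-L,0,\dots,0)$. We show that
$$
G_\pi(\mu_d)\longrightarrow E[(A/B)^{\nu-1}].\tag{C.3}
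$$

Let $\mathbf W,\mathbf X,\mathbf W',\boldsymbol\Theta,\boldsymbol\Theta'$ be $d$-vectors whose coordinates are independent copies of the scalar system, the first being the system itself. By the law of large numbers,
$$
a\|\mu_d+\boldsymbol\Theta\|^{2-d}=\eta\left(1-\frac{2\Theta}{L}+\frac{\|\boldsymbol\Theta\|^2}{L^2}\right)^{1-d/2}\longrightarrow H(\Theta,2v)
$$
almost surely. The left side has mean at most $\eta$ by superharmonicity, and the limit has mean $\eta$. By Fatou's and Scheffé's lemmas, the convergence holds in $L^1$. The same argument applies to $\boldsymbol\Theta'$. Taking conditional expectations gives
$$
m(\mu_d+\mathbf W)\to A,\qquad m(\mu_d+\mathbf W')\to A'\qquad\text{in }L^1.\tag{C.4}
$$

Both sequences are bounded in every $L^j$ with $j<\infty$. To see this, recall that the mean of $\|\cdot\|^{2-d}$ over the sphere of radius $u$ about $w$ is $\max(\|w\|,u)^{2-d}$. Also $E\|Z\|^{2-d}\le1$ for $Z\sim N_d(0,I)$. Hence
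$$
m(w)\le1+a\min\{\|w\|^{2-d},\,v^{1-d/2}\}.
$$
On $\{|W|\le L/2\}$ this gives $m(\mu_d+\mathbf W)\le1+\eta e^{2b|W|}$. The complement has probability at most $2e^{-d^2/(16b^2)}$, and on it $m\le e^{O(d\log d)}$. The same bounds hold for $W'$.

Thus (C.4) holds in every such $L^j$, and so $N^\nu(\mu_d+\mathbf X)\to B^\nu$ in $L^1$. Since $N\ge1$, (C.3) follows.

**Step 3: the limit is less than one for large $M$.** We have $A,B\ge1$ and
$$
E[(A/B)^{\nu-1}]-1=E\left[\frac{A^{\nu-1}-1}{B^{\nu-1}}\right]-E[1-B^{1-\nu}].\tag{C.5}
$$
Dropping the constant $1$ in the definition of $A'$ and evaluating the Gaussian integrals gives
$$
B\ge B_0:=e^{MX-cM^2}.
$$
Since $X$ is standard normal, as $M\to\infty$,
$$
E[1-B^{1-\nu}]\ge(1-e^{1-\nu})\Pr(X\ge cM+1/M)=e^{-c^2M^2/2+o(M^2)}.\tag{C.6}
$$

It remains to show that the first expectation on the right of (C.5) is exponentially smaller. Because $1\le c\le q$, Jensen's inequality and the bound $(1+H)^{c/q}\le1+H^{c/q}$ give
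$$
E[A^c-1]\le EH^{c/q}(\Theta,2v)=\exp\left[-\frac{c^2M^2}{2}-\frac c2\{q_0-c-2(q-c)s\}M^2\right].\tag{C.7}
$$
By (C.1), this suffices when $\nu-1\le c$.

Suppose now that $\nu-1>c$. Put
$$
A_0=E[H^{1/q}(\Theta,2v)\mid W]=\exp\{MW+(v/2-qv-\delta)M^2\},
$$
so that $A-1\le A_0$. Treating $A\le2$ and $A>2$ separately gives
$$
A^{\nu-1}-1\le C\{A^c-1+A_0^{\nu-1}\},
$$
where $C$ does not depend on $M$. The term $A^c-1$ is covered by (C.7). For the other term, $W\mid X\sim N(vX,vs)$ gives
$$
E[A_0^{\nu-1}\mid X]=B_0^{(\nu-1)v}e^{-\kappa\delta M^2}.
$$
Since $B\ge\max(1,B_0)$ and $0\le k\le(\nu-1)v$, we have $B_0^{(\nu-1)v}/B^{\nu-1}\le B_0^k$. Therefore
$$
E\left[\frac{A_0^{\nu-1}}{B^{\nu-1}}\right]\le e^{-\kappa\delta M^2}EB_0^k=\exp\left[-\frac{c^2M^2}{2}-\frac{2\kappa\delta-(c-k)^2}{2}M^2\right].
$$
By (C.2), this too is exponentially smaller than (C.6).

Hence (C.5) is negative for large $M$. For such an $M$, (C.3) gives $G_\pi(\mu_d)<1$ for all large $d$. ∎
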